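\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vk}{\varkappa}
\newcommand{\LP}{\mathcal{L-P}}
\newcommand{\ZR}{Z_{\mathbb{R}}}
\newcommand{\ZC}{Z_{\mathbb{C}}}
\newcommand{\Sc}{\operatorname{Sc}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On the number of real zeroes of $\varphi\varphi''-\varkappa(\varphi')^2$\\
and the exact range of the Hawaii inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\varphi$ be a real polynomial of degree $n$ with $2m$ nonreal zeroes. We prove that
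$Q_\vk[\varphi]=(\varphi\varphi''-\vk(\varphi')^2)/\varphi^2$ has at most $2m$ real zeroes, counting
multiplicities, whenever $\vk>n/(n+1)$. The case $\vk=1$ is the Hawaii conjecture, proved by Tyaglov.
For $n\ge4$ the bound fails for every other real $\vk$. This answers a question of Katkova, Tyaglov and
Vishnyakova. For entire functions of the class $\LP^*$ the exact range is $\vk\ge1$. We also show that
Shapiro's conjecture on the value $\vk=(n-1)/n$, which is false as stated, becomes true when sign changes
are counted instead of zeroes.
\end{abstract}

\section*{Introduction}

This paper is about the real zeroes of the function
\[
Q_\vk[\varphi](z)=\frac{\varphi(z)\varphi''(z)-\vk\left(\varphi'(z)\right)^2}{\left(\varphi(z)\right)^2},
\qquad \vk\in\R,
\]
where $\varphi$ is a real polynomial or, more generally, a function of the class $\LP^*$
(Definition~\ref{def.LP}). The zeroes of $Q_1[\varphi]$ are the critical points of $\varphi'/\varphi$.
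For $\vk\ne1$, the real zeroes of $Q_\vk[\varphi]$ are the zeroes of the second derivative of
$|\varphi|^{1-\vk}$ away from the zeroes of $\varphi$. We write $\ZR$ and $\ZC$ for the numbers of real and
nonreal zeroes, counting multiplicities. Functions of the form $Ce^{bz}$, constants included, are excluded
from all statements about $Q_\vk$.

In 1987, T.\,Craven, G.\,Csordas and W.\,Smith~\cite{CCS} conjectured that $\ZR(Q_1[p])\le\ZC(p)$ for
every real polynomial $p$. This became known as the Hawaii conjecture~\cite{SheilSmall}, and M.\,Tyaglov
proved it in the following form.

\medskip
\noindent\textbf{Theorem A (\cite{Tyaglov}).} \textit{If $\varphi\in\LP^*$, then
$\ZC(\varphi)-\ZC(\varphi')\le\ZR(Q_1[\varphi])\le\ZC(\varphi)$.}
\medskip

D.\,Gnatyuk and Tyaglov~\cite{GT} later improved the lower bound for polynomials. They also pointed out
that a simpler proof of the upper bound is desirable.

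The upper bound extends the Laguerre inequality $Q_1[p]<0$ for polynomials with only real zeroes. Such
polynomials of degree $n$ also satisfy the stronger Newton inequality $Q_{(n-1)/n}[p]\le0$, and B.\,Shapiro
proposed the corresponding extension.

\medskip
\noindent\textbf{Shapiro's conjecture (\cite[Conjecture 11]{Shapiro}).} \textit{If the real zeroes of a real
polynomial $p$ of degree $n\ge2$ are simple, then $(n-1)(p')^2-npp''$ has at most $\ZC(p)$ real zeroes.}
\medskip

Tyaglov and M.\,J.\,Atia~\cite{TA} disproved this for $n=4$ and proposed generalizations of the Hawaii
conjecture to the functions $Q_\vk$. Counterexamples for all $n\ge5$ were given by O.\,Katkova, Tyaglov and
A.\,Vishnyakova~\cite{KTV}, who asked the following.

\medskip
\noindent\textbf{Question (\cite[Section 2]{KTV}).} \textit{For which $\vk$ does the inequality
\begin{equation}\tag{H}\label{H}
\ZR\left(Q_\vk[p]\right)\le\ZC(p)
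\end{equation}
hold for all real polynomials $p$ of degree $n$?}
\medskip

They proved \eqref{H}, with equality, for $\vk\ge(n-1)/n$ when the real zeroes of $p$ are simple and all
zeroes of $p'$ are real and simple. They also showed that $p=z^n+az^{n-2}$, with $a>0$ and $n\ge3$,
violates \eqref{H} for
\[
\frac{n-1}{n}\le\vk\le\frac{(2n-3)^2}{4n(n-2)},
\]
and obtained lower bounds for arbitrary $p$. (In \cite{KTV} the denominator of $Q_\vk$ is $(p')^2$; for
$\vk\neq0$ this makes no difference when the real zeroes of $p$ are simple.) To our knowledge, $\vk=1$ has
remained the only value for which \eqref{H} was known for all polynomials.

\medskip
We answer this question completely for $n\ge4$. The results are as follows.
\begin{itemize}
\item The inequality \eqref{H} holds for every real polynomial of degree $n$ if
\[
\vk>\frac{n}{n+1},
\]
and for every function in $\LP^*$ if $\vk\ge1$ (Theorem~\ref{thm.main}).
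\item For $n\ge4$ and each $\vk\le n/(n+1)$, some real polynomial of degree $n$ violates \eqref{H}. For each
$\vk<1$, some function in $\LP^*$ does (Theorem~\ref{thm.sharp}).
\item For every real polynomial $p$ of degree $n\ge2$, the polynomial $(n-1)(p')^2-npp''$ changes sign at
most $\ZC(p)$ times (Theorem~\ref{thm.sign}). So Shapiro's conjecture can fail only through multiple zeroes
of this polynomial.
\end{itemize}
Theorem~A is not used, so we also obtain a new and much shorter proof of the Hawaii conjecture.

From~\cite{Tyaglov} we take the idea of passing from $\varphi$ to $\varphi'$ by Rolle's theorem. The
accompanying change of parameter $\vk\mapsto2-1/\vk$ appears in~\cite{KTV}. The real zeroes of $\varphi$
obstruct this step. Tyaglov removes the obstruction by multiplying $\varphi$ by a suitable exponential, which
preserves $Q_\vk$ only for $\vk=1$. We show instead that an obstructing zero allows one to construct, by
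interpolation, a counterexample with fewer nonreal zeroes. The construction may raise the degree by one. A
second construction lowers the degree again, and together they give the threshold $n/(n+1)$.

Section~\ref{sec.basic} contains definitions and auxiliary facts. In Section~\ref{sec.count} we compare the
zeroes of $Q_\vk[u]$ and $Q_\vk[v]$ for two functions related by interpolation conditions.
Section~\ref{sec.red} gives three reductions of a hypothetical counterexample, and Section~\ref{sec.main}
combines them into a proof of the main theorem. Section~\ref{sec.below} treats the values $\vk\le n/(n+1)$.

\section{The class $\LP^*$ and the functions $Q_\vk$. Definitions and basic properties}\label{sec.basic}

The number of zeroes of $f$ in a set $E\subset\R$, counting multiplicities, is denoted by $Z_E(f)$.

\subsection{Nonreal zeroes of derivatives}

\begin{definition}\label{def.LP}
The Laguerre--P\'olya class $\LP$ consists of the functions
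\[
\psi(z)=cz^de^{-\gamma z^2+bz}\prod_j\left(1-\frac z{\alpha_j}\right)e^{z/\alpha_j},
\]
where $c\ne0$, $b$ and $\alpha_j\neq0$ are real, $\gamma\ge0$, $d\ge0$ is an integer, and
$\sum\alpha_j^{-2}<\infty$. The class $\LP^*$ consists of the products $\varphi=S\psi$, where $\psi\in\LP$ and
$S$ is a monic real polynomial without real zeroes.
\end{definition}

Every $\psi\in\LP$ is a locally uniform limit of real polynomials with only real
zeroes~\cite[Chapter~VIII]{Levin}. If $\varphi\in\LP^*$ is not constant, then $\varphi'\in\LP^*$
(see~\cite[Section~1]{Tyaglov}), and $\ZC(\varphi')\le\ZC(\varphi)$ by the theorems of Rolle and Hurwitz. For
transcendental functions we also need the P\'olya--Wiman theorem, proved in~\cite{CCS} for order less than
$2$ and by Y.-O.\,Kim in general.

\medskip
\noindent\textbf{Theorem B (\cite{Kim}).} \textit{If $\varphi\in\LP^*$ is not a polynomial, then
$\varphi^{(k)}$ has only real zeroes for all sufficiently large $k$.}
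\medskip

\begin{lemma}\label{lem.nonreal}
Let $\varphi\in\LP^*$ have no zeroes in $[a,b]$, and let $\varphi'(a)\varphi'(b)\ne0$. Put $\delta=1$ if
$\varphi(a)\varphi'(a)>0$, and $\delta=0$ otherwise. Then
\[
\ZC(\varphi')\le\ZC(\varphi)-Z_{[a,b]}(\varphi')+\delta .
\]
\end{lemma}

\begin{proof}
Write $\ell=Z_{[a,b]}(\varphi')$. First let $\varphi$ be a polynomial with $r_-$ zeroes in $(-\infty,a)$ and
$r_+$ zeroes in $(b,+\infty)$. By Rolle's theorem, $\varphi'$ has at least $r_--1$ and $r_+-1$ zeroes in these
intervals. If $\delta=0$ and $r_->0$, there is one more zero of $\varphi'$ between $a$ and the nearest zero of
$\varphi$ on its left. Hence $\ZR(\varphi')\ge\ZR(\varphi)+\ell-\delta-1$, which is the assertion.

In general, write $\varphi=S\psi=\lim p_j$, where $p_j=S\psi_j$ and the polynomials $\psi_j$ have only real
zeroes. Take a rectangle $[a,b]\times[-\varepsilon,\varepsilon]$ that contains no nonreal zeroes of
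$\varphi'$. For large $j$, the polynomial $p_j'$ has exactly $\ell$ zeroes in it, of which $\ell_j$, say, are
real. It has at least $\ZC(\varphi')$ nonreal zeroes outside the rectangle. By the polynomial case,
\[
\ZC(\varphi')+\ell-\ell_j\le\ZC(p_j')\le\ZC(\varphi)-\ell_j+\delta .\qedhere
\]
\end{proof}

\subsection{The functions $Q_\vk$. Admissible pairs}

Throughout the paper, $\lambda=1-\vk$, and $N=1/\lambda$ when $\vk<1$. For a real analytic function
$u\not\equiv0$ on an interval we put
\[
L[u]=\frac{u'}{u},\qquad H_\vk[u]=uu''-\vk(u')^2,\qquad
Q_\vk[u]=\frac{H_\vk[u]}{u^2}=L[u]'+\lambda L[u]^2 .
\]
Near a zero $\alpha$ of $u$ of multiplicity $j$,
\[
Q_\vk[u](x)=-\frac{j(1-\lambda j)+O(x-\alpha)}{(x-\alpha)^2}.
\]
We call $u$ \emph{tame} if $\lambda j<1$ for each of its zeroes. In this case $Q_\vk[u]$ has a double pole at
each zero of $u$ and is negative on both sides of it. In particular, $Q_\vk[u]$ changes sign only at its own
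zeroes.

\begin{definition}
A pair $(\varphi,\vk)$ is \emph{regular} in either of the following cases:
\begin{itemize}
\item[(a)] $\vk\ge1$, and $\varphi\in\LP^*$ is not of the form $Ce^{bz}$;
\item[(b)] $\vk<1$, and $\varphi$ is a real polynomial of degree $n$ with $1\le n<N$.
\end{itemize}
A regular pair is \emph{admissible} if it is of type (a), or of type (b) with $n+1<N$.
\end{definition}

For $\vk<1$, the conditions $n<N$ and $n+1<N$ mean $\vk>(n-1)/n$ and $\vk>n/(n+1)$, respectively.

\begin{lemma}\label{lem.basic}
Let $(\varphi,\vk)$ be regular. Then $\varphi$ is tame and $Q_\vk[\varphi](x)<0$ for all large $|x|$. The
number of zeroes of $Q_\vk[\varphi]$ on $\R$, and on either side of any real zero of $\varphi$, is finite and
even. If $\ZC(\varphi)=0$, then $Q_\vk[\varphi]$ has no real zeroes.
\end{lemma}

\begin{proof}
Tameness is immediate. In case (a), $Q_\vk[\varphi]\le Q_1[S]+Q_1[\psi]$ on $\R$. Here
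$Q_1[\psi]=-2\gamma-d/x^2-\sum(x-\alpha_j)^{-2}$ is negative unless $\psi=Ce^{bz}$, in which case it is zero.
Also $Q_1[S]\sim-\deg S/x^2$ at infinity when $S\not\equiv1$.

In case (b), $Q_\vk[\varphi]\sim-n(1-\lambda n)/x^2$ at infinity. If all zeroes $\alpha_j$ are real, the
Cauchy--Schwarz inequality gives $Q_\vk[\varphi]\le-(1-\lambda n)\sum(x-\alpha_j)^{-2}$.

The statement on finiteness and parity follows because $Q_\vk[\varphi]$ is negative near $\pm\infty$ and near
its real poles.
\end{proof}

The next lemma is the classical covariance of the Hessian, with a real exponent.

\begin{lemma}\label{lem.mob}
Let $\vk<1$, let $a,y_0\in\R$, and put $y=y_0+1/(a-x)$. If $u(x)=|a-x|^Np(y)$, then
\[
Q_\vk[u](x)=(a-x)^{-4}\,Q_\vk[p](y).
\]
\end{lemma}

\begin{proof}
We have $Q_\vk[u]=N\,|u|^{-1/N}\left(|u|^{1/N}\right)''$, and
$\frac{d^2}{dx^2}\left[(a-x)g(y)\right]=(a-x)^{-3}g''(y)$ for any smooth $g$.
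\end{proof}

We shall combine this with the correspondence
\begin{equation}\label{eq.mob}
q(x)=(a-x)^d\,p\left(y_0+\frac1{a-x}\right).
\end{equation}
It is a bijection of the space of real polynomials of degree at most $d$, and $\ZC(q)=\ZC(p)$. Moreover,
$\deg p<d$ if and only if $q(a)=0$, and $\deg q<d$ if and only if $p(y_0)=0$. For $x<a$, the function $u$ of
Lemma~\ref{lem.mob} equals $q(x)(a-x)^{N-d}$.

\begin{lemma}\label{lem.compare}
Let $u$ and $v$ be real analytic and free of zeroes on $[a,b]$, and let $\epsilon=\pm1$. Suppose that
$\epsilon Q_\vk[u]>0$ on $(a,b)$, and that $\epsilon(L[v]-L[u])$ is nonpositive at $a$ and nonnegative at $b$.
Then $\epsilon Q_\vk[v]>0$ at some point of $(a,b)$.
\end{lemma}

\begin{proof}
For real $x$ and $y$, the number $\zeta=1-\lambda xy+iy$ never lies in $(-\infty,0]$. Its principal argument
$\Theta(x,y)$ is therefore smooth on $\R^2$, with $\Theta_y=|\zeta|^{-2}$ and
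$\Theta_x=\lambda y^2|\zeta|^{-2}$. Thus the derivative of $\Theta_u(x)=\Theta(x,L[u](x))$ has the sign of
$Q_\vk[u]$, and likewise for $v$. Since $\Theta$ increases in $y$,
\[
\epsilon\left(\Theta_v(b)-\Theta_v(a)\right)\ge\epsilon\left(\Theta_u(b)-\Theta_u(a)\right)>0 .
\]
The mean value theorem completes the proof.
\end{proof}

Up to a branch of the arctangent, $\Theta_u$ is the function $u/u'+(\vk-1)x$ studied in~\cite{KTV}.

\section{Bounds on the number of zeroes of $Q_\vk$ on intervals}\label{sec.count}

\subsection{Nodes and subordinate functions}

Let $u$ be tame on $(-\infty,c)$, where $c\le+\infty$. Suppose that $Q_\vk[u]$ is negative near $-\infty$ and
has at least $2k\ge2$ zeroes in this interval. List its $2k$ smallest zeroes according to multiplicity. Let
$x_1<\dots<x_s$ be the distinct points of the list, and let $x_i$ occur in it $d_i$ times. We call these points
the \emph{nodes}, and put
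\[
X(x)=\prod_{i=1}^s(x-x_i)^{d_i},\qquad K=\{x\in\R:\ X(x)\le0\}.
\]
Then $\deg X=2k$, and $Q_\vk[u]/X$ is analytic at every node. Also $XQ_\vk[u]<0$ on each interval
$(x_i,x_{i+1})$, away from the zeroes of $u$. In particular, $u$ has no zeroes in the compact set $K$.

Let $\Omega$ be an open interval containing $[x_1,x_s]$. The nodes divide it into open intervals
$I_0,\dots,I_s$, numbered from left to right. We have $X>0$ on $I_0$ and on $I_s$.

\begin{definition}\label{def.sub}
A tame function $v$ on $\Omega$ is \emph{subordinate} to $u$ if the following two conditions hold.
\begin{itemize}
\item[(i)] Near each node, the ratio $\theta=v/u$ has the form $\theta=\theta(x_i)+A_iX$, where $A_i$ is
analytic, $\theta(x_i)\ge0$ and $A_i(x_i)\ge0$.
\item[(ii)] If $1\le i\le s-1$ and $u$ has a zero in $I_i$, then $v$ has a zero in $[x_i,x_{i+1}]$.
\end{itemize}
\end{definition}

Fix such a function $v$. We call $I_i$ \emph{good} if it contains a point $y_i$ at which $v\ne0$ and
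$XQ_\vk[v]<0$, and \emph{bad} otherwise. In each good interval we fix one such point.

\begin{lemma}\label{lem.good}
If $1\le i\le s-1$ and $I_i$ is bad, then $X<0$ on $I_i$ and $\theta$ has a zero in $[x_i,x_{i+1}]$.
\end{lemma}

\begin{proof}
Suppose that $v$ has no zeroes in $[x_i,x_{i+1}]$. By (ii), neither has $u$. At a node $x_j$ of this interval,
\[
L[v]-L[u]=\theta'/\theta=A_jX'/\theta,\qquad\text{where } A_j(x_j)/\theta(x_j)\ge0 .
\]
Let $\epsilon$ be the sign of $-X$ on $I_i$. Then $\epsilon X'(x_i)\le0\le\epsilon X'(x_{i+1})$, and
Lemma~\ref{lem.compare} shows that $I_i$ is good.

So $v$ has a zero in the closure of a bad interval, and $Q_\vk[v]<0$ near that zero. Hence $X<0$ on the
interval. Its closure lies in $K$, where $v$ and $\theta$ have the same zeroes.
\end{proof}

Now let $x_i$ be a node with $\theta(x_i)>0$, and let $e_i$ be the number of bad intervals among $I_{i-1}$ and
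$I_i$. Put $\Delta_i=[y_{i-1},y_i]$, where an endpoint is replaced by $x_i$ if the corresponding interval is
bad.

\begin{lemma}\label{lem.node}
Let $\theta(x_i)>0$. If $d_i\ge2$, then $h=(x-x_i)^2Q_\vk[v]/X$ is analytic at $x_i$, and
\begin{equation}\label{eq.h}
h(x_i)=d_i(d_i-1)\,\frac{A_i(x_i)}{\theta(x_i)}\ge0 .
\end{equation}
If $Q_\vk[v]\not\equiv0$, then $Z_{\Delta_i}(Q_\vk[v])\ge d_i-e_i$, whatever the value of $d_i$.
\end{lemma}

\begin{proof}
Let $d_i=1$. Only the case $e_i=0$ needs proof, and then $Q_\vk[v]$ has opposite signs at $y_{i-1}$ and $y_i$.

Let $d_i\ge2$. With $g=\theta'/\theta=(A_iX)'/\theta$, we have
\[
Q_\vk[v]=Q_\vk[u]+g'+\lambda g\,(2L[u]+g).
\]
The first and third terms are $O((x-x_i)^{d_i-1})$, and the second gives \eqref{eq.h}. The function $h$ is
negative at each endpoint of $\Delta_i$ other than $x_i$, it is nonnegative at $x_i$, and it does not change
sign at its poles in $\Delta_i$. Hence it has at least $2-e_i$ zeroes in $\Delta_i$, counting multiplicities.
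The factor $X/(x-x_i)^2$ contributes $d_i-2$ more.
\end{proof}

\subsection{The counting inequality}

We give a weight $\omega$ to each point of $K$. If $x\in K$ is not a node, then $\omega(x)=2$. For a node we
put $\omega(x_i)=d_i+\nu_i$, where $\nu_i$ is the number of intervals among $I_{i-1}$, $I_i$ on which $X<0$.
Since $\nu_i=1$ when $d_i=1$, all weights are at least $2$.

\begin{theorem}\label{thm.count}
Let $v$ be subordinate to $u$, and let $Q_\vk[v]\not\equiv0$. Let $W$ be the sum of the weights of the
distinct zeroes of $\theta$ in $K$, and let $e$ be the number of bad intervals among $I_0$ and $I_s$. Then
\[
Z_\Omega\left(Q_\vk[v]\right)\ge\deg X-W-e .
\]
\end{theorem}

\begin{proof}
Two of the intervals $\Delta_i$ can meet only at a point $y_j$, where $Q_\vk[v]\ne0$. By Lemma~\ref{lem.node},
\[
Z_\Omega\left(Q_\vk[v]\right)\ge\deg X-\sum_{\theta(x_i)=0}d_i-\sum_{\theta(x_i)>0}e_i .
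\]
The last sum counts the pairs formed by a bad interval and a node that is an endpoint of it at which
$\theta>0$. The intervals $I_0$ and $I_s$ give at most $e$ such pairs.

Any other bad interval is described by Lemma~\ref{lem.good}. If it contains a zero of $\theta$, it gives at
most two pairs, which we charge to that zero. Otherwise $\theta$ vanishes at one of its endpoints $x_i$. The
interval then gives at most one pair, and it is one of the intervals counted by $\nu_i$. So the two sums
together do not exceed $W+e$.
\end{proof}

\section{Three reductions}\label{sec.red}

We say that a pair $(\varphi,\vk)$ is
\begin{itemize}
\item a \emph{counterexample} if it is admissible and $\ZR(Q_\vk[\varphi])>\ZC(\varphi)$;
\item a \emph{one-sided counterexample} if it is regular of type (b), and $Q_\vk[\varphi]$ has more than
$\ZC(\varphi)$ zeroes on one side of some real zero of $\varphi$.
\end{itemize}
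Let $\ZC(\varphi)=2m$. By Lemma~\ref{lem.basic}, in both cases $m\ge1$ and the number of zeroes in question is
at least $2m+2$. The nodes of a counterexample are always taken with $u=\varphi$ and $\deg X=2m+2$.

\subsection{Nodes in an interval free of zeroes of $\varphi$}

Let $\vk>0$ and $\vk_1=2-1/\vk$. Since $\vk\vk_1=2\vk-1$, direct differentiation gives
\[
\varphi\,H_{\vk_1}[\varphi']=\varphi'\,H_\vk[\varphi]'-\vk_1\varphi''H_\vk[\varphi].
\]
Hence, away from the zeroes of $\varphi'$,
\begin{equation}\label{eq.Phi}
\Phi'=\frac{\varphi}{\varphi'}\,|\varphi'|^{-\vk_1}H_{\vk_1}[\varphi'],\qquad\text{where}\quad
\Phi=|\varphi'|^{-\vk_1}H_\vk[\varphi].
\end{equation}
For $\vk=1$ this is equivalent to the identity underlying~\cite[Section~2]{Tyaglov}. Note also that a zero of
$\varphi'$ of multiplicity $j$, at which $\varphi\ne0$, is a zero of $H_\vk[\varphi]$ of multiplicity exactly
$j-1$.

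\begin{propos}\label{prop.diff}
If $(\varphi,\vk)$ is a counterexample and $\varphi$ has no zeroes in $[x_1,x_s]$, then $(\varphi',\vk_1)$ is
a counterexample.
\end{propos}

\begin{proof}
If $\vk\ge1$, then $\vk_1\ge1$. Moreover, $\varphi'$ is not of the form $Ce^{bz}$, since otherwise
$\ZC(\varphi)$ would be zero or infinite. If $\vk<1$, then $1/(1-\vk_1)=N-1$, and the degree also drops by
one. So $(\varphi',\vk_1)$ is admissible.

Choose $a<x_1$ and $b>x_s$ such that $\varphi\ne0$ on $[a,b]$ and $\varphi'(a)\varphi'(b)\ne0$. Then
$\Phi(a)<0$. Let $\varphi'$ have $\ell$ zeroes in $[a,b]$, of which $t$ are distinct. They divide $[a,b]$ into
$t+1$ pieces, which together contain at least $2m+2-(\ell-t)$ zeroes of $\Phi$. Apply Rolle's theorem on each
piece. By \eqref{eq.Phi}, this gives at least
\[
2m+2-(\ell-t)-(t+1)=2m+1-\ell
\]
zeroes of $Q_{\vk_1}[\varphi']$.

We claim that there is one more if $\varphi(a)\varphi'(a)>0$. If the first piece contains no zeroes of $\Phi$,
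then its contribution was counted as $-1$, and the claim is clear. Otherwise, let $x'$ be the first zero of
$\Phi$ in this piece. Then $\Phi'(y)>0$ for some $y\in(a,x')$, so $Q_{\vk_1}[\varphi'](y)>0$ by
\eqref{eq.Phi}. By Lemma~\ref{lem.basic}, $Q_{\vk_1}[\varphi']$ has a zero to the left of $y$, and this zero
has not been counted.

With $\delta$ as in Lemma~\ref{lem.nonreal}, we conclude that
\[
\ZR\left(Q_{\vk_1}[\varphi']\right)\ge2m+1-\ell+\delta\ge\ZC(\varphi')+1 .\qedhere
\]
\end{proof}

\subsection{A zero of $\varphi$ between the nodes}

\begin{propos}\label{prop.interp}
Let $(\varphi,\vk)$ be a counterexample, and let $\varphi$ have a zero $\alpha\in(x_1,x_s)$. Then there is a
counterexample or a one-sided counterexample $(v,\vk)$ with $\ZC(v)<\ZC(\varphi)$.
\end{propos}

\begin{proof}
Write $\varphi=S\psi$ as in Definition~\ref{def.LP}, and put $P=(z-\alpha)S$. Thus $\deg P=2m+1$, and
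$\varphi/P\in\LP$. Let $I$ be the interval between consecutive nodes that contains $\alpha$. Then $X>0$ on $I$.

\smallskip
\emph{Step 1: construction of $v$.} We look for a real polynomial $q$ of degree at most $2m+2$ and a real
number $\tau$ such that, with $\theta=q/P$,
\begin{equation}\label{eq.interp}
\frac{\theta'-\tau X'}{X}\quad\text{is analytic at every node.}
\end{equation}
These are $2m+2$ homogeneous linear conditions on $2m+4$ unknowns. So there is a solution $(q,\tau)$ that is
not proportional to the obvious solution $(P,0)$. The corresponding $\theta$ is not constant: a constant
$\theta$ forces $\tau=0$, because $X'/X$ has poles at the nodes.

Changing the sign of the solution, we may assume that $\tau\ge0$. Subtracting a multiple of $(P,0)$, we may
also assume that
\[
\min_K\theta=0 .
\]
Put $v=\theta\varphi=q\cdot(\varphi/P)$. Then $\ZC(v)=\ZC(q)$. The function $v$ has a real zero, and in case
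(b) its degree is at most $n+1<N$. So $(v,\vk)$ is regular. Integrating \eqref{eq.interp}, we obtain condition
(i) of Definition~\ref{def.sub} with $A_i(x_i)=\tau$.

\smallskip
\emph{Step 2: real zeroes of $q$.} Let $W$ be as in Theorem~\ref{thm.count}. Since $\theta$ vanishes somewhere
in $K$, we have $W\ge2$. We show that
\begin{equation}\label{eq.W}
\ZR(q)\ge W+1 .
\end{equation}
A zero of $\theta$ in $K$ that is not a node is a local minimum, so its multiplicity is at least $2$. If
$\theta(x_i)=0$, then $\theta=A_iX$ near $x_i$. Since $A_i(x_i)\ge0$, the order of vanishing of $A_i$ at $x_i$
is at least the number of sides of $x_i$ on which $A_i<0$. Every side on which $X<0$ is of this kind, because
$\theta\ge0$ there. Thus each zero of $\theta$ in $K$ has multiplicity at least equal to its weight.

If $q$ has a zero in $I$, this proves \eqref{eq.W}. Otherwise $\theta$ changes sign in $I$ exactly once, at its
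pole $\alpha$. It is therefore negative in $I$ near one of the endpoints of $I$, say $x_i$. As
$\theta(x_i)\ge0$, we have $\theta(x_i)=0$. Moreover, $A_i<0$ on the side of $x_i$ facing $I$, and this side is
not counted by $\nu_i$. So the multiplicity of $x_i$ is at least $\omega(x_i)+1$, and \eqref{eq.W} follows
again.

In both cases $v$ has a zero in the closure of $I$. Every real zero of $\varphi$ other than $\alpha$ is a zero
of $v$. Hence condition (ii) holds, and $v$ is subordinate to $\varphi$.

\smallskip
\emph{Step 3: counting.} By \eqref{eq.W},
\[
\ZC(v)=\deg q-\ZR(q)\le2m+1-W<2m .
\]
If $\Omega$ is chosen so that $I_0$ and $I_s$ are good, then Theorem~\ref{thm.count} gives
\begin{equation}\label{eq.more}
Z_\Omega\left(Q_\vk[v]\right)\ge2m+2-W>\ZC(v).
\end{equation}
If $\vk\ge1$ or $\deg q\le2m+1$, then $(v,\vk)$ is admissible. By Lemma~\ref{lem.basic} we may take
$\Omega=\R$, and $(v,\vk)$ is a counterexample.

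Finally, let $\vk<1$ and $\deg q=2m+2$. Then $\theta$ tends to $-\infty$ at one end of the real axis. Since
$\theta(x_1)\ge0$ and $\theta(x_s)\ge0$, the polynomial $q$ has a zero $\alpha'\ge x_s$ or a zero
$\alpha'\le x_1$. Take $\Omega=(-\infty,\alpha'+\varepsilon)$ or $\Omega=(\alpha'-\varepsilon,+\infty)$,
respectively, where $\varepsilon$ is so small that $Q_\vk[v]<0$ for $0<|x-\alpha'|<\varepsilon$. Then $I_0$ and
$I_s$ are good, and all zeroes counted in \eqref{eq.more} lie on one side of $\alpha'$. So $(v,\vk)$ is a
one-sided counterexample.
\end{proof}

\subsection{Half-infinite intervals bounded by a zero}

A polynomial of degree $d<N$ may be viewed as having a zero of multiplicity $N-d$ at infinity. In the next
proof we move this zero and a finite real zero towards each other.

\begin{propos}\label{prop.merge}
Let $(p,\vk)$ be a one-sided counterexample. Then there is either a counterexample $(p^*,\vk)$ with
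$\ZC(p^*)\le\ZC(p)$, or a one-sided counterexample $(p^*,\vk)$ with $\ZC(p^*)<\ZC(p)$.
\end{propos}

\begin{proof}
Let $d=\deg p$, $\beta=N-d>0$ and $\ZC(p)=2m$. After a reflection, we may assume that $Q_\vk[p]$ has at least
$2m+2$ zeroes to the left of a real zero $\alpha$ of $p$. Choose $y_0$ to the left of all real zeroes of $p$
and of $Q_\vk[p]$. For $x<0$, put
\[
u(x)=(-x)^N\,p(y_0-1/x)=R(x)\,S_0(x)\,(a_0-x)\,(b_0-x)^\beta .
\]
Here $b_0=0$ and $a_0=-1/(\alpha-y_0)<0$. The polynomial $S_0$ has degree $2m$ and is positive on $\R$, and the
polynomial $R$ has degree $d-2m-1$ and only real zeroes. The function $u$ is tame. By Lemma~\ref{lem.mob},
$Q_\vk[u]$ is negative near $-\infty$ and has at least $2m+2$ zeroes in $(-\infty,a_0)$. We take the nodes of
$u$ with $\deg X=2m+2$, so that $x_s<a_0$.

\smallskip
\emph{Step 1: a deformation.} Let $U$ be the open set of triples $(S,a,b)$ in which $S$ is a polynomial of
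degree $2m$, positive on $\R$, and $x_s<a<b$. For such a triple,
\[
\frac{X(x)}{S(x)(a-x)(b-x)}=\frac{T(x)}{S(x)}+\frac{c_1}{a-x}+\frac{c_2}{b-x},
\]
where $T$ is a polynomial of degree at most $2m$, and
\[
c_1=\frac{X(a)}{S(a)(b-a)}>0,\qquad c_2=-\frac{X(b)}{S(b)(b-a)}<0 .
\]
The equations
\[
\dot S=T,\qquad \dot a=c_1,\qquad \dot b=c_2/\beta
\]
define a smooth vector field on $U$. Let $(S_t,a_t,b_t)$, $0\le t<t^*$, be its maximal trajectory starting at
$(S_0,a_0,b_0)$. For $x<a_0$, put
\[
\theta_t(x)=\frac{S_t(x)\,(a_t-x)\,(b_t-x)^\beta}{S_0(x)\,(a_0-x)\,(b_0-x)^\beta}.
\]
The equations were chosen so that $\partial_t\log\theta_t=X/\left(S_t(a_t-x)(b_t-x)\right)$. Hence
\begin{equation}\label{eq.flow}
\theta_t=\exp(XB_t),\qquad B_t(x)=\int_0^t\frac{dr}{S_r(x)(a_r-x)(b_r-x)} .
\end{equation}
The function $B_t$ is analytic in $x<a_0$ and strictly increasing in $t$.

\smallskip
\emph{Step 2: the limit.} As $t\to t^*$, the monotone functions $a_t$ and $b_t$ tend to limits with
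$a_0<a^*\le b^*<b_0$. By \eqref{eq.flow}, $\theta_t-1$ vanishes at $x_i$ to order $d_i$. Since
$\deg S_t<\deg X$, it follows that $S_t$ is the Hermite interpolation polynomial, at the zeroes of $X$, of the
function
\[
S_0(x)\,\frac{(a_0-x)(b_0-x)^\beta}{(a_t-x)(b_t-x)^\beta}.
\]
Therefore $S_t$ converges to a polynomial $S^*$ of degree at most $2m$ that is nonnegative on $\R$ and positive
at the nodes. Put $2m^*=\ZC(S^*)$.

A maximal trajectory can converge to a point of $U$ only if that point is an equilibrium, and there are none
because $c_1>0$. So $(S^*,a^*,b^*)\notin U$, that is,
\begin{equation}\label{eq.alt}
a^*=b^*\qquad\text{or}\qquad m^*<m .
\end{equation}

On $\Omega=(-\infty,a^*)$, consider
\[
v(x)=q^*(x)\,(b^*-x)^\beta,\qquad q^*(x)=R(x)\,S^*(x)\,(a^*-x).
\]
This function is tame, since $\deg q^*\le d<N$. The ratio $\theta=v/u$ is the limit of $\theta_t$, uniformly in
a complex neighbourhood of each node. By \eqref{eq.flow}, near $x_i$ we have
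\[
\theta=1+A_iX,\qquad A_i(x_i)=\lim_{t\to t^*}B_t(x_i)>0 .
\]
The zeroes of $u$ in $[x_1,x_s]$ are zeroes of $R$, and hence of $v$. Thus $v$ is subordinate to $u$. The
zeroes of $\theta$ in $K$ are zeroes of $S^*$. They are not nodes, and they have even multiplicity.
Consequently,
\begin{equation}\label{eq.W2}
W\le\ZR(S^*)\le2m-2m^* .
\end{equation}

\smallskip
\emph{Step 3: return to polynomials.} By \eqref{eq.mob}, there is a polynomial $p^*$ of degree at most $d$,
with $\ZC(p^*)=2m^*$, such that
\[
v(x)=(b^*-x)^N\,p^*\left(\frac1{b^*-x}\right).
\]
It is not constant. Indeed, otherwise $v$ would have no zeroes in $\Omega$, and $Q_\vk[v]$ would vanish
identically. If some $d_i\ge2$, this contradicts \eqref{eq.h}, because $A_i(x_i)>0$. If all $d_i=1$, it
contradicts Lemma~\ref{lem.good}, according to which $I_1$ is good. So $(p^*,\vk)$ is regular.

As $x$ increases to $a^*$, the point $1/(b^*-x)$ increases to $+\infty$ if $a^*=b^*$. If $a^*<b^*$, it
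increases to $\alpha^*=1/(b^*-a^*)$, which is a zero of $p^*$. In either case, Lemmata~\ref{lem.basic}
and~\ref{lem.mob} show that $I_s$ is good. Theorem~\ref{thm.count}, with $e\le1$, and \eqref{eq.W2} now give
\[
Z_\Omega\left(Q_\vk[v]\right)\ge2m+2-(2m-2m^*)-1>2m^* .
\]
By Lemma~\ref{lem.mob}, these zeroes correspond to zeroes of $Q_\vk[p^*]$ of the same multiplicities.

If $a^*=b^*$, then $q^*(b^*)=0$, so $\deg p^*\le d-1<N-1$. Hence $(p^*,\vk)$ is admissible, and it is a
counterexample. If $a^*<b^*$, then $m^*<m$ by \eqref{eq.alt}, and the zeroes just found lie to the left of
$\alpha^*$. Hence $(p^*,\vk)$ is a one-sided counterexample.
\end{proof}

\section{Proof of the Hawaii inequality for $\vk>n/(n+1)$}\label{sec.main}

\begin{theorem}\label{thm.main}
Let $\varphi$ have exactly $2m$ nonreal zeroes, counting multiplicities. Suppose that either
\begin{itemize}
\item[\emph{I.}] $\varphi$ is a real polynomial of degree $n\ge1$ and $\vk>\dfrac n{n+1}$, or
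\item[\emph{II.}] $\varphi\in\LP^*$ is not of the form $Ce^{bz}$ and $\vk\ge1$.
\end{itemize}
Then
\[
\ZR\left(Q_\vk[\varphi]\right)\le2m .
\]
Moreover, if $\varphi$ is a real polynomial of degree $n\ge1$ and only $\vk>(n-1)/n$ is assumed, then
$Q_\vk[\varphi]$ has at most $2m$ zeroes on either side of each real zero of $\varphi$.
\end{theorem}

\begin{proof}
We have to show that there are no counterexamples and no one-sided counterexamples. Suppose the contrary, and
let $2m$ be the least number of nonreal zeroes occurring among the pairs of both kinds, for all values of
$\vk$. By Lemma~\ref{lem.basic}, $m\ge1$. By Proposition~\ref{prop.merge}, this minimum is attained by a
counterexample $(\varphi,\vk)$.

By Proposition~\ref{prop.interp} and minimality, $\varphi$ has no zeroes in $[x_1,x_s]$. So
$(\varphi',2-1/\vk)$ is a counterexample, by Proposition~\ref{prop.diff}. Since $\ZC(\varphi')\le2m$,
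minimality gives $\ZC(\varphi')=2m$.

The same argument now applies to $\varphi'$, then to $\varphi''$, and so on. Thus every derivative of $\varphi$
has exactly $2m\ge2$ nonreal zeroes. This is impossible for a polynomial, and for a transcendental function it
contradicts Theorem~B.
\end{proof}

For example, the case $\vk=2$ says that $(1/\varphi)''$ has at most $\ZC(\varphi)$ real zeroes for every
$\varphi\in\LP^*$.

\begin{note}
The bound is attained for every $n$, every $m\le n/2$ and every $\vk>n/(n+1)$. Take
\[
p(z)=z^{n-2m}\prod_{j=1}^m\left((z-j)^2+\varepsilon^2\right).
\]
As $\varepsilon\to0$, we have $Q_\vk[p](j)\to+\infty$ for $1\le j\le m$. The values $Q_\vk[p](j\pm\frac12)$
tend to negative limits, by Lemma~\ref{lem.basic}.
\end{note}

\begin{note}
For polynomials, the lower bound of Theorem~A extends as well; compare the lower bounds in~\cite{KTV}. Let
$\vk>(n-1)/n$. The function $L[p]\,|p|^\lambda$ has derivative $Q_\vk[p]\,|p|^\lambda$ and tends to $0$ at
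$\pm\infty$. Apply Rolle's theorem on each of the intervals into which the real zeroes of $p$ divide $\R$,
counting $\pm\infty$ as zeroes. Summation gives $\ZR(Q_\vk[p])\ge\ZR(p')-\ZR(p)+1$. Hence
\[
\ZC(p)-\ZC(p')\le\ZR\left(Q_\vk[p]\right)\le\ZC(p)\qquad\text{for all }\vk>\frac n{n+1}.
\]
\end{note}

\section{The number of real zeroes of $Q_\vk$ for $\vk\le n/(n+1)$}\label{sec.below}

\subsection{Exactness of the range of $\vk$}

\begin{theorem}\label{thm.sharp}
Let $n\ge4$ and $\vk\le n/(n+1)$. Then there is a real polynomial $p$ of degree $n$ with
$\ZR(Q_\vk[p])>\ZC(p)$. The same is true for $n=3$ if $\vk\le3/4$ and $\vk\ne2/3$. For each $\vk<1$ there is a
function $\varphi\in\LP$ with $\ZR(Q_\vk[\varphi])>0$.
\end{theorem}

\begin{proof}
For the last statement take $\varphi=e^{-z^2}$, as in~\cite{TA}; then $Q_\vk[\varphi]=4\lambda z^2-2$. For
polynomials there are four cases.

\smallskip
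\noindent Case I: $\vk=n/(n+1)$. We use a variant of an example from~\cite{KTV}. The polynomial
$p=(z+1)^{n+1}-(z-1)^{n+1}$ has degree $n$, and
\[
H_\vk[p]=-4n(n+1)(z^2-1)^{n-1}.
\]
Since $p(\pm1)\ne0$, we get $\ZR(Q_\vk[p])=2n-2>n$.

\smallskip
\noindent Case II: $(n-1)/n<\vk<n/(n+1)$, that is, $n<N<n+1$. For $t>0$, put
\[
G(x)=(1+x)^{n-1}\bigl(1+(1+nt)x\bigr)=\sum_{j=0}^n\binom nj(1+jt)\,x^j,
\]
\[
p(x)=\frac1N\sum_{j=0}^n\binom Nj a_jx^j,\qquad a_j=(1+jt)\binom nj\Big/\binom{N-1}j>0 .
\]
Then $Np-xp'=G$ and $(N-1)p'-xp''=G'$. Writing $H=H_\vk[p]$, we obtain
\begin{equation}\label{eq.G}
NH=Gp''-G'p' .
\end{equation}
Direct computation shows that $H(0)$ and $H'(0)$ are positive multiples of $a_0a_2-a_1^2$ and
$a_0a_3-a_1a_2$, respectively. For $j=1,2$,
\[
\rho_j:=\frac{a_{j-1}a_{j+1}}{a_j^2}
=\left(1+\frac{n+1-N}{(n+1-j)(N-1-j)}\right)\left(1-\frac{t^2}{(1+jt)^2}\right).
\]
We have $\rho_1>1$ at $t=0$, and $\rho_1\to0$ as $t\to+\infty$. Choose $t>0$ with $\rho_1=1$. Both factors are
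positive and increase with $j$, so $\rho_2>1$. Hence $a_0a_3/(a_1a_2)=\rho_1\rho_2>1$. Thus $H(0)=0$ and
$H'(0)>0$.

Next, $p(-1)\ne0$. Otherwise the equation $Np-xp'=G$ would force $p=c(1+x)^n$, and by Lemma~\ref{lem.basic}
this is incompatible with $Q_\vk[p](0)=0$. By \eqref{eq.G}, $Q_\vk[p]$ has a zero of multiplicity at least
$n-2$ at $-1$. It also vanishes at $0$ and, by Lemma~\ref{lem.basic}, somewhere in $(0,+\infty)$. So
$\ZR(Q_\vk[p])\ge n$, which is enough if $p$ has a real zero.

If $p$ has no real zeroes, then $p>0$ on $\R$. At $x_0=-1/(1+nt)\in(-1,0)$ we have $G(x_0)=0$, $G'(x_0)>0$ and
$p'(x_0)=Np(x_0)/x_0<0$. By \eqref{eq.G}, $H(x_0)>0$. This gives a further zero in $(x_0,0)$, so
$\ZR(Q_\vk[p])\ge n+1$.

\smallskip
\noindent Case III: $\vk=(n-1)/n$ and $n\ge4$. Here examples are known. For $n=4$, the polynomial
$(z^2+a^2)(z+a^2)(z-1)$, with real $a\ne0,\pm1$, has $\ZR(Q_\vk[p])=4$~\cite{TA}. For $n\ge5$, the polynomial
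$(z+1)^n+(z-1)^n$ has $\ZR(Q_\vk[p])=2n-4$~\cite{KTV}.

\smallskip
\noindent Case IV: $\vk<(n-1)/n$. For $p=z^{n-1}(z-1)$,
\[
Q_\vk[p](z)=\frac{(n-1)(z-1)(nz-n+2)-\vk(nz-n+1)^2}{z^2(z-1)^2}.
\]
The numerator has a positive leading coefficient and is negative at $(n-1)/n$, so it has two distinct real
zeroes. It does not vanish at both $0$ and $1$. Hence $\ZR(Q_\vk[p])>0=\ZC(p)$.
\end{proof}

\begin{note}
In \cite{KTV} it is suggested that the threshold be sought among polynomials whose real zeroes are simple. All
zeroes of the polynomial in Case~I are simple, so the threshold for this class is again $n/(n+1)$.
\end{note}

\subsection{Sign changes and Shapiro's conjecture}

For a real polynomial $H$, let $\Sc(H)$ be the number of its distinct real zeroes of odd multiplicity. We put
$\Sc(0)=0$.

\begin{theorem}\label{thm.sign}
Let $p$ be a real polynomial of degree $n\ge1$, and let $\vk=(n-1)/n$ or $\vk\ge n/(n+1)$. Then
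\[
\Sc\left(pp''-\vk(p')^2\right)\le\ZC(p).
\]
In particular, Shapiro's conjecture holds whenever the real zeroes of $(n-1)(p')^2-npp''$ are simple.
\end{theorem}

\begin{proof}
First let $\vk\ge n/(n+1)$ and $\sigma=\Sc(H_\vk[p])$. Choose $\sigma+1$ points, none of them a zero of $p$,
at which $H_\vk[p]$ takes alternating signs. These signs persist when $\vk$ is slightly increased. Then
Theorem~\ref{thm.main} gives $\sigma\le\ZC(p)$.

Now let $\vk=(n-1)/n$, so that $N=n$. We may assume that $p$ is not of the form $c(z-\alpha)^n$, for which
$H_\vk[p]\equiv0$. Then $p$ is tame, so $H_\vk[p]$ does not change sign at the zeroes of $p$.

Suppose that $p$ has a real zero $\alpha$. The polynomial $q(x)=(-x)^np(\alpha-1/x)$ satisfies
$1\le\deg q\le n-1$ and $\ZC(q)=\ZC(p)$. By Lemma~\ref{lem.mob}, each sign change of $H_\vk[p]$ gives a sign
change of $H_\vk[q]$. Since $\vk\ge\deg q/(\deg q+1)$, the first part of the proof applies to $q$.

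Finally, suppose that $p$ has no real zeroes, so that $\ZC(p)=n$. Let $p'$ have $\ell$ real zeroes, of which
$t$ are distinct. Here $\ell\ge1$, because $p'$ has odd degree. At most $\ell-t$ sign changes of $H_\vk[p]$
occur at zeroes of $p'$. The others lie in the $t+1$ intervals into which these zeroes divide $\R$. Between two
consecutive sign changes in the same interval, the function $\Phi$ of \eqref{eq.Phi} has a local extremum, so
$H_{\vk_1}[p']$ changes sign there. Since $\vk_1=(n-2)/(n-1)$, the case already proved applies to $p'$, and
\[
\Sc\left(H_\vk[p]\right)-(\ell-t)-(t+1)\le\Sc\left(H_{\vk_1}[p']\right)\le\ZC(p')=n-1-\ell .
\]
Thus $\Sc(H_\vk[p])\le n$.
\end{proof}

\begin{corol}
Let $F$ be a nonzero real binary form of degree $n\ge2$ with $2m$ nonreal linear factors. Then its Hessian
$F_{xx}F_{yy}-F_{xy}^2$ changes sign at most $2m$ times on the real projective line.
\end{corol}

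\begin{proof}
We may assume that the Hessian is not identically zero. Choose coordinates in which neither it nor $F$ vanishes
at $(1,0)$, and put $p(x)=F(x,1)$. By Euler's identity, the Hessian at $(x,1)$ equals
$n(n-1)H_{(n-1)/n}[p](x)$. It remains to apply Theorem~\ref{thm.sign}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCS} T.\,Craven, G.\,Csordas, and W.\,Smith, The zeros of derivatives of entire functions and the
P\'olya--Wiman conjecture, \emph{Ann. of Math.}~(2) \textbf{125} (1987), 405--431.

\bibitem{GT} D.\,Gnatyuk and M.\,Tyaglov, Hawaii conjecture through the lens of Cauchy indices,
arXiv:2506.22330.

\bibitem{KTV} O.\,Katkova, M.\,Tyaglov, and A.\,Vishnyakova, On the number of real zeroes of a homogeneous
differential polynomial and a generalization of the Hawaii conjecture, arXiv:2406.00686.

\bibitem{Kim} Y.-O.\,Kim, A proof of the P\'olya--Wiman conjecture, \emph{Proc. Amer. Math. Soc.}
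\textbf{109} (1990), 1045--1052.

\bibitem{Levin} B.\,Ya.\,Levin, \emph{Distribution of Zeros of Entire Functions}, revised edition,
Amer. Math. Soc., Providence, RI, 1980.

\bibitem{Shapiro} B.\,Shapiro, Problems around polynomials: the good, the bad and the ugly\dots,
\emph{Arnold Math. J.} \textbf{1} (2015), 91--99; arXiv:1503.05295.

\bibitem{SheilSmall} T.\,Sheil-Small, \emph{Complex Polynomials}, Cambridge University Press, Cambridge, 2002.

\bibitem{Tyaglov} M.\,Tyaglov, On the number of real critical points of logarithmic derivatives and the Hawaii
conjecture, \emph{J. Anal. Math.} \textbf{114} (2011), 1--62; arXiv:0902.0413.

\bibitem{TA} M.\,Tyaglov and M.\,J.\,Atia, On the number of non-real zeroes of a homogeneous differential
polynomial and a generalization of the Laguerre inequalities, arXiv:1912.04951.

\end{thebibliography}

\end{document}
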